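\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}

\title[Symplectic deformations of rationally connected $4$-folds]
{A short proof of Tian's theorem on symplectic deformations of rationally connected $4$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Tian proved that rational connectedness is preserved by symplectic deformation for Fano $4$-folds of pseudo-index at least $2$ and for $4$-folds with $b_2=2$. We give a short proof. In the first case, a dimension count shows that the point class has non-zero square in small quantum cohomology. In the second, rational connectedness is detected by uniruledness, the fundamental group and the Todd genus.
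\end{abstract}

\maketitle

\section{Introduction}

Call two smooth complex projective varieties \emph{symplectic deformation equivalent} if, after identifying them by a diffeomorphism, one can join their K\"ahler forms by a path of symplectic forms. Koll\'ar \cite[Theorem 4.2.10]{Kol98} and Ruan \cite{Rua99} showed that this relation preserves uniruledness. This note concerns the following problem.

\begin{conj}[Koll\'ar, \cite{Kol98}]
Symplectic deformation equivalence preserves rational connectedness.
\end{conj}

Voisin \cite{Voi08} and Tian \cite{Tia12a} settled dimension $3$. Our purpose is to give a short proof of Tian's result in dimension $4$.

\begin{thm}[Tian, {\cite[Theorem 1.2]{Tia12b}}]\label{thm:RC}
Let $X$ and $Y$ be symplectic deformation equivalent smooth projective $4$-folds. Then $Y$ is rationally connected in each of the following cases.
\begin{enumerate}
\item $X$ is Fano of pseudo-index at least $2$.
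\item $X$ is rationally connected and $b_2(X)=2$.
\end{enumerate}
\end{thm}

The condition on the pseudo-index means that $-K_X\cdot C\geq 2$ for every rational curve $C\subset X$.

Tian obtains (1) from a non-zero Gromov--Witten invariant with two point insertions and some number of further insertions \cite[Theorem 1.3]{Tia12b}. We prove this statement too, in a sharper form.

\begin{thm}\label{thm:GW}
On a smooth Fano $4$-fold $X$ of pseudo-index at least $2$ there are a curve class $\alpha$ and a class $\gamma\in H^*(X,\QQ)$ with
\[
\langle [pt],[pt],\gamma\rangle^X_{0,\alpha}\neq 0 .
\]
That is, $[pt]*[pt]\neq 0$ in the small quantum cohomology of $X$.
\end{thm}

This gives Theorem \ref{thm:RC}(1). Gromov--Witten invariants are unchanged by symplectic deformation, and their algebraic and symplectic versions agree \cite{LT99,Sie99}. So any two points of $Y$ lie on the image of a genus $0$ stable map. A smooth projective variety with this property is rationally connected \cite[IV.3.10]{Kol96}.

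The proof in \cite{Tia12b} studies the normal bundles and degenerations of very free curves of degree at most $8$. It then goes through the extremal contractions of $X$, using results on threefolds and on conic bundles. We instead take any class of rational curves through three general points and integrate the top power of the cotangent class $\psi$ at one of the points. The answer is positive, and the topological recursion relation gives Theorem \ref{thm:GW}.

The use of $\psi$ for this problem goes back to Starr \cite{Sta18}. The closest earlier work is that of Wu \cite{Wu26}, who extends Theorem \ref{thm:RC}(1) to all Fano manifolds by proving that one-point descendants are positive. For pseudo-index at least $2$, Wu credits this positivity to a preprint of OpenAI, which we know only through that account. The idea that the boundary contributes nothing, because $\psi$ sees only the component carrying the marked point, belongs to these works. Wu also treats descendants with two points \cite[Theorem 4.1]{Wu26}.

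What we add is the third point. The recursion keeps the two points without $\psi$ in the same factor, and so it produces an ordinary invariant. As a result we do not need the other steps in Wu's proof for Fano manifolds: the spanning of $H_2$ by free curves, the rational quotient of $Y$, and the symplectic invariance of descendants. Separate arguments for the nefness and the bigness of $\psi$ are replaced by one list of sections. These are the coordinates of Givental's map from stable maps to tuples of polynomials \cite{Giv96}, in a based form like the one used by Braverman \cite{Bra04}.

For case (2) we prove a criterion that involves no symplectic geometry.

\begin{thm}\label{thm:criterion}
Let $Y$ be a smooth projective $4$-fold which is uniruled and simply connected. If $b_2(Y)\leq 2$ and $\chi(\OO_Y)=1$, then $Y$ is rationally connected.
\end{thm}

This gives Theorem \ref{thm:RC}(2). A rationally connected $X$ is uniruled and simply connected, and $\chi(\OO_X)=1$ \cite[Corollary 4.18]{Deb01}. Uniruledness passes to $Y$ by the theorem of Koll\'ar and Ruan, while $\pi_1$ and $b_2$ are topological. Finally $\chi(\OO)$ is the Todd genus, and Chern numbers are constant along a path of symplectic forms.

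As in \cite[Section 5]{Tia12b}, we run the minimal model program using Kawamata's smooth flips, and we apply Yau's theorem to a base surface. The new observation is that $\pi_1$ and $\chi(\OO)$ already exclude every base with nef canonical class; for a base of dimension $3$ this is Miyaoka's inequality. We therefore do not need the Gromov--Witten invariants of extremal rays, the comparison of the contractions of $X$ and $Y$, or a symplectic Graber--Harris--Starr theorem. As far as we know, the only earlier proof of case (2) is Tian's.

\section{Rational curves through three general points}

In this section $X$ is a smooth Fano $4$-fold of pseudo-index at least $2$. Degree means $-K_X$ degree unless we say otherwise. We write $p_0,p_1,p_2$ for the marked points on $\Mbar_{0,3}(X,\beta)$, $L$ for the cotangent line bundle at $p_0$, and $\psi=c_1(L)$. We shall prove the following.

\begin{thm}\label{thm:positive}
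Let $\beta$ be a class of degree $d$ such that three general points of $X$ lie on the image of a map $\PP^1\to X$ of class $\beta$. Then $d\geq 8$ and
\[
\langle \tau_{d-8}[pt],[pt],[pt]\rangle^X_{0,\beta}>0 .
\]
\end{thm}

For $x=(x_0,x_1,x_2)\in X^3$, let $M$ be the fiber over $x$ of the evaluation map $\Mbar_{0,3}(X,\beta)\to X^3$, with its reduced structure. Let $M^\circ\subset M$ be the open locus of maps with irreducible domain, and put $\partial M=M\setminus M^\circ$. We will map $M$ to a projective space by a power of $L$, and show that the image of $\partial M$ has smaller dimension than the image of $M^\circ$. No bound on the dimension of $\partial M$ itself is needed.

For $f:C\to X$ in $M$, let $C_0$ be the component containing $p_0$. Its \emph{special points} are its nodes and marked points. The \emph{branches} are the connected components of the closure of $C\setminus C_0$.

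\begin{constr}\label{constr}
Embed $X\subset\PP^N$, with coordinates $h_0,\dots,h_N$ chosen so that $x_0=[1:\dots:1]$. Let $e$ be the degree of $\beta$ in $\PP^N$, and $e_B$ the degree in $\PP^N$ of $f$ on a branch $B$.

Take $f\in M$ and a non-zero vector $v\in T_{p_0}C$. There is a unique function $t\in H^0(C,\OO_C(p_0))$ with a pole at $p_0$ such that
\[
d(1/t)(v)=1,\qquad t(p_1)=0 .
\]
It varies algebraically with $(f,v)$, since $H^1(C,\OO_C(p_0))=0$. It identifies $(C_0,p_0)$ with $(\PP^1,\infty)$ and has a constant value $t(B)$ on each branch $B$. Write $f|_{C_0}=[g_0(t):\dots:g_N(t)]$, where the $g_i$ are monic polynomials of the same degree with no common root. Define monic polynomials of degree $e$ by
\[
P_i(T)=g_i(T)\prod_B\bigl(T-t(B)\bigr)^{e_B},\qquad 0\leq i\leq N .
\]
\end{constr}

\begin{lem}\label{lem:map}
There are an integer $m>0$ and a morphism $\Phi:M\to\PP^s$ with $\Phi^*\OO(1)\cong L^{m}$ such that
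\begin{enumerate}
\item the restriction of $\Phi$ to $M^\circ$ has finite fibers;
\item $\Phi(f)$ is determined, up to finitely many possibilities, by $f|_{C_0}$, the point $p_0$, and the set of special points of $C_0$.
\end{enumerate}
\end{lem}

\begin{proof}
We first check that the coefficients of $P_i$ are regular functions of $(f,v)$. Near a given map, choose a linear form $h=\sum c_ih_i$ with $\sum c_i=1$ such that $f^*h$ vanishes identically on no component of $C$. The divisor $D=\{f^*h=0\}$ is finite and flat over the base, and it misses $p_0$. So the characteristic polynomial $P$ of multiplication by $t$ on $\OO_D$ has regular coefficients. At each point $P=\sum c_iP_i$, since both sides are monic and have the same roots with the same multiplicities. Hence
\[
P_i(t)=P(t)\cdot f^*(h_i/h)
\]
near $p_0$. The Laurent coefficients of the right side in the local coordinate $1/t$ are regular in $(f,v)$, as required.

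Replacing $v$ by $\lambda v$ replaces $t$ by $\lambda t$. So $t(p_2)$ is a section of $L$, and for $1\leq j\leq e$ the coefficient of $T^{e-j}$ in $P_i$ is a section of $L^j$. Suppose that all these sections vanish at $f$. Then every $P_i$ equals $T^e$. Thus $C_0$ is contracted, and $t(B)=0$ whenever $e_B>0$. Also $t(p_1)=t(p_2)=0$, and a branch with $e_B=0$ contains a marked point. So the only special points of $C_0$ are $t=0$ and $t=\infty$, which contradicts stability.

Suitable powers of our sections are therefore sections of $L^m$, $m=e!$, with no common zero. They define $\Phi$. The point $\Phi(f)$ determines $(P_0,\dots,P_N,t(p_2))$ up to rescaling $t$ and finitely many choices. If $C=C_0$, this tuple determines $f$ and its marked points. This proves (1). Given the data in (2), it remains only to choose the integers $e_B\leq e$ and the special points that lead to $p_1$ and $p_2$. This proves (2).
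\end{proof}

Call a map from a tree of $\PP^1$s to $X$ \emph{free} if the pull-back of $T_X$ is globally generated on each component. Contracted components are allowed. We use three standard facts.
\begin{enumerate}
\item[(a)] There is a closed subset $Z\subsetneq X$ containing the image of every non-free map $\PP^1\to X$ of degree at most $d$ \cite[II.3.10, II.3.11]{Kol96}.
\item[(b)] A free map satisfies $H^1(C,f^*T_X(-p))=0$ for each smooth point $p$ \cite[II.7.5]{Kol96}. Hence the free genus $0$ stable maps of degree $a$ with $n$ marked points form a smooth stack of the expected dimension $a+1+n$. On it, evaluation at any one marked point is smooth, and the maps with reducible domain form a divisor.
\item[(c)] Only finitely many rational curves of degree $2$ pass through two given distinct points. Otherwise bend-and-break \cite[Proposition 3.2]{Deb01} would produce a rational curve of degree $1$.
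\end{enumerate}

\begin{lem}\label{lem:boundary}
For general $x\in X^3$ we have $\dim\Phi(\partial M)\leq d-9$.
\end{lem}

\begin{proof}
For the moment let $x$ vary in $(X\setminus Z)^3$, and let $f:C\to X$ be a map in $\partial M$. Remove from $C$ every connected component of $f^{-1}(Z)$ on which $f$ is not constant. Among the connected components of the closure of what is left, keep those that contain a marked point, and call them the \emph{pieces} of $f$.

Each piece is free by (a). A contracted component of a piece does not meet the removed part, since otherwise it would have been removed as well. So each piece, with the points $p_i$ lying on it, is a stable map. The component $C_0$ belongs to a piece, and it can meet the removed part only in the finite set $C_0\cap f^{-1}(Z)$. By Lemma \ref{lem:map}(2), the pieces determine $\Phi(f)$ up to finitely many possibilities.

The pieces vary algebraically along the strata of a finite stratification, and they determine the point $x$ of the $12$-dimensional variety $X^3$. So it suffices to show that, as $f$ and $x$ vary, the pieces depend on at most $d+3$ parameters.

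If nothing was removed, then $f$ is free with reducible domain, and (b) gives this bound. Otherwise let there be $c\leq 3$ pieces, of total degree $d-r$. The removed part has degree at least $2$, so $r\geq 2$. By (b) the pieces depend on at most
\[
(d-r)+c+3
\]
parameters. This is at most $d+3$ unless $c=3$ and $r=2$.

In that case the image of the removed part is a single rational curve of degree $2$ in $Z$. Let $S\subset Z^3$ be the set of triples lying on such a curve. By (c), $\dim S\leq 2\dim Z+1\leq 7$. On each piece, add a marked point $q_i$ where it meets the removed part. Triples of free two-pointed maps of total degree $d-2$ depend on $d+7$ parameters, and evaluation at $(q_0,q_1,q_2)$ is a smooth map to $X^3$ by (b). Our pieces lie over $S$, which has codimension at least $5$. So they depend on at most $d+2$ parameters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
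Take $x$ general and put $k=d-8$. By hypothesis $M^\circ$ is non-empty, and by (a) its maps are free. By (b) and generic smoothness, the fiber over $x$ is smooth of dimension $k$ along $M^\circ$. In particular $k\geq 0$.

Let $[M]^{\mathrm{vir}}\in A_k(M)_\QQ$ be the Gysin pull-back of the virtual class along $\{x\}\hookrightarrow X^3$. Free maps are unobstructed, so this class restricts to the fundamental class of $M^\circ$. Hence
\[
[M]^{\mathrm{vir}}=[\,\overline{M^\circ}\,]+\xi ,
\]
where $\xi$ is a $k$-cycle supported on $\partial M$. By Lemma \ref{lem:boundary}, $\Phi_*\xi=0$. By Lemma \ref{lem:map}(1), $\Phi_*[\,\overline{M^\circ}\,]$ is a non-zero effective cycle on $\PP^s$. Therefore
\[
\langle \tau_k[pt],[pt],[pt]\rangle^X_{0,\beta}
=\int_{[M]^{\mathrm{vir}}}\psi^k
=m^{-k}\deg\Phi_*[\,\overline{M^\circ}\,]>0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:GW}}

A Fano manifold is rationally connected \cite{Cam92,KMM92}, so three general points of $X$ lie on an irreducible rational curve \cite[IV.3.9]{Kol96}. There are only countably many curve classes, so some class $\beta$ satisfies the hypothesis of Theorem \ref{thm:positive}. Put $k=-K_X\cdot\beta-8$. If $k=0$, take $\alpha=\beta$ and $\gamma=[pt]$.

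Suppose $k>0$, and let $\{\gamma_\nu\}$, $\{\gamma^\nu\}$ be dual bases of $H^*(X,\QQ)$. The genus $0$ topological recursion relation \cite[Section 10.2]{CK99} reads
\[
\langle \tau_k[pt],[pt],[pt]\rangle^X_{0,\beta}
=\sum_{\alpha\neq\beta}\sum_\nu
\langle \tau_{k-1}[pt],\gamma_\nu\rangle^X_{0,\beta-\alpha}\,
\langle \gamma^\nu,[pt],[pt]\rangle^X_{0,\alpha}.
\]
The left side is positive by Theorem \ref{thm:positive}. So one of the factors $\langle \gamma^\nu,[pt],[pt]\rangle^X_{0,\alpha}$ is non-zero. \qed

\section{Uniruled $4$-folds with $b_2\leq 2$}

Besides the cone, contraction and vanishing theorems \cite{KM98}, we use the following results. An extremal contraction means the contraction of a $K$-negative extremal ray.

\begin{enumerate}
\item[(A)] The exceptional locus of a small extremal contraction of a smooth projective $4$-fold is a disjoint union of planes with normal bundle $\OO(-1)^{\oplus 2}$. The flip is smooth and projective. It is obtained by blowing up the planes and contracting each exceptional $\PP^2\times\PP^1$ to $\PP^1$ (Kawamata \cite{Kaw89}).
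\item[(B)] The base $B$ of a fiber type extremal contraction of a smooth projective variety is factorial with canonical singularities. It is smooth if $\dim B\leq 2$, and has isolated singularities if $\dim B=3$ (see \cite[Lemma 3.10]{Cas08}; the surface case is due to Andreatta, Ballico and Wi\'sniewski).
\item[(C)] A projective variety with canonical singularities and ample $-K$ is rationally connected (Zhang \cite{Zha06}). The total space of a fibration with rationally connected base and general fiber is rationally connected (Graber--Harris--Starr \cite{GHS03}).
\item[(D)] The universal cover of a smooth projective surface with $K$ ample and $K^2=3c_2$ is the ball (Yau \cite[Theorem 4]{Yau77}).
\item[(E)] Let $B$ be a projective $3$-fold with isolated canonical singularities and $K_B$ nef, and let $\mu:\tilde B\to B$ be a resolution. Then $(3c_2(\tilde B)-c_1(\tilde B)^2)\cdot\mu^*H\geq 0$ for every ample, hence every nef, divisor $H$ (Miyaoka \cite[Theorem 1.1]{Miy87}).
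\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
As $Y$ is uniruled, it has an extremal contraction $g:Y\to B$. If $g$ is small, replace $Y$ by its flip. By (A) and the blow-up formula for cohomology, this preserves $b_2$ and lowers $b_4$. The other hypotheses and the conclusion are birational invariants of smooth projective varieties. So after finitely many steps we may assume that $g$ is divisorial or of fiber type.

In both cases $B$ has canonical singularities and Picard number at most $1$, and a general fiber of $g$ is a point or a Fano manifold. If $B$ is a point or $-K_B$ is ample, then $Y$ is rationally connected by (C). Otherwise $\dim B>0$ and $K_B$ is nef. We show that this is impossible.

Since $-K_Y$ is $g$-ample, $R^ig_*\OO_Y=0$ for $i>0$, and therefore
\[
\chi(\OO_B)=\chi(\OO_Y)=1 .
\]

If $\dim B=1$, this gives $\deg K_B=-2$, so $K_B$ is not nef.

If $\dim B=2$, then $B$ is smooth by (B). It is simply connected, because $Y$ is and $g$ has connected fibers. The map $g^*:H^2(B,\QQ)\to H^2(Y,\QQ)$ is injective, and its image contains no ample class. So $b_2(B)=1$ and $c_2(B)=3$. Noether's formula gives $K_B^2=12-3=9$. Thus $K_B$ is ample, and by (D) the compact simply connected surface $B$ is covered by the ball, which is absurd.

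If $\dim B=3$, then by (B) the divisor $K_B$ is Cartier and the singularities of $B$ are isolated. Being canonical, they are rational and Cohen--Macaulay. Take a resolution $\mu:\tilde B\to B$ which is an isomorphism over the smooth locus, and put $K=\mu^*K_B$. The divisor $K_{\tilde B}-K$ lies over finitely many points, so its product with $K$ is numerically trivial. Serre duality on $B$, Riemann--Roch on $\tilde B$ and (E) now give
\[
-2\chi(\OO_B)=\chi(\OO_B(K_B))-\chi(\OO_B)
=\tfrac1{12}\,K\cdot c_2(\tilde B)\geq\tfrac1{36}\,K^3\geq 0 .
\]
This contradicts $\chi(\OO_B)=1$.

If $\dim B=4$, then $K_Y=g^*K_B+E$ with $E$ an effective $\QQ$-divisor. So $K_Y$ has non-negative degree on every curve through a general point, although $Y$ is uniruled.
\end{proof}

This completes the proof of Theorem \ref{thm:RC}.

\begin{rem}
Each of the conditions on $\pi_1$, $\chi(\OO)$ and $b_2$ in Theorem \ref{thm:criterion} is needed. Counterexamples without them are, respectively, the product of $\PP^2$ with a fake projective plane, of $\PP^1$ with a quintic threefold, and of $\PP^2$ with a Barlow surface.
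\end{rem}

\end{document}
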